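\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sub}{\subseteq}
\newcommand{\ab}[1]{#1^{\mathrm{ab}}}
\newcommand{\prof}[1]{\widehat{#1}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\Jb}{\bar{J}}
\newcommand{\T}{\operatorname{T}}
\newcommand{\UT}{\operatorname{UT}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\End}{\operatorname{End}}

\title[Embeddings in profinitely rigid groups]{Metabelian groups and solvable linear groups embed in profinitely rigid groups}
\author{Claude}
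\date{Autonomous unpublished manuscript}

\makeatletter
\@namedef{subjclassname@2020}{2020 Mathematics Subject Classification}
\makeatother
\subjclass[2020]{20E18, 20F16, 20E22, 20C07}
\keywords{Profinite rigidity, solvable groups, lamplighter groups, embedding theorems.}

\begin{document}

\begin{abstract}
  We prove that every finitely generated metabelian group and every finitely generated solvable linear group embeds in a profinitely rigid solvable group, and that every virtually polycyclic group is a retract of a profinitely rigid group. The rigid groups are built from lamplighter groups, and there are continuum many of them.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated residually finite group $\Gamma$ is \textbf{profinitely rigid} if every finitely generated residually finite group $\Delta$ with the same profinite completion, $\prof{\Delta}\cong\prof{\Gamma}$, is isomorphic to $\Gamma$. By \cite{DFPR}, this says that $\Gamma$ can be recognized among all such groups from the list of its finite quotients. A survey of the subject is given in \cite{Re}.\medskip

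Profinite rigidity has so far been established one family at a time. Bridson, McReynolds, Reid and Spitler proved it for certain Kleinian groups \cite{BMRS}, and Goel has announced proofs for free groups and surface groups (see \cite[\S1]{KV}). Among solvable groups, Blachar proved that the lamplighter groups $(\Z/p\Z)^n\wr\Z$ are profinitely rigid \cite{Bl}. This was followed by results of Wykowski on solvable Baumslag--Solitar groups \cite{Wy1} and free metabelian groups \cite{Wy2}, and of Nikolov and Wykowski on $\Z^n\wr\Z$ \cite{NW}. On the other hand, rigidity often fails for solvable groups. It fails for some metacyclic groups \cite{Ba}, although only finitely many virtually polycyclic groups can share a profinite completion \cite{GPS}. Pickel found infinitely many metabelian groups with the same completion \cite{Pi}, and Nikolov and Segal found uncountably many solvable ones \cite{NS}.\medskip

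The solvable groups treated in \cite{Bl,Wy1,Wy2,NW} are metabelian, and the proofs depend on special properties of their modules over a commutative ring. This leaves open how restrictive profinite rigidity is for a solvable group. We show that lamplighter groups over any virtually polycyclic base can be modified so as to become rigid, and that a large class of solvable groups can be attached to them without losing rigidity.\medskip

For an associative ring $R$, not necessarily commutative, let $\T_n(R)$ be the group of upper triangular $n\times n$ matrices whose diagonal entries are units, and let $\UT_n(R)$ be its unitriangular subgroup. The \textbf{diagonal group} of $G\le\T_n(R)$ is the image of $G$ in $(R^\times)^n$. The ring $R$ is residually finite if its ideals of finite index intersect trivially. Our main result is the following:

\begin{thm}\label{thm:main}
  Let $R$ be a residually finite ring, and let $G\le\T_n(R)$ be a finitely generated group whose diagonal group $Q$ is virtually polycyclic. Then $G$ embeds in a profinitely rigid group of the form $L\rtimes(C\times Q)$, where $L$ is nilpotent of class at most $\max\{n-1,2\}$ and $C$ is a finite abelian group.
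\end{thm}

\begin{cor}\label{cor:classes}
  Let $G$ be a finitely generated group satisfying one of the following:
  \begin{enumerate}
    \item $G$ is metabelian, or more generally abelian-by-(virtually polycyclic);
    \item $G$ is residually finite, and is an extension of a nilpotent group of class at most $2$ by a virtually polycyclic group;
    \item $G$ is virtually solvable and linear over a field of any characteristic.
  \end{enumerate}
  Then $G$ embeds in a profinitely rigid virtually solvable group, which is solvable if $G$ is solvable.
\end{cor}

\begin{cor}\label{cor:retract}
  Every virtually polycyclic group is a retract of a profinitely rigid virtually solvable group.
\end{cor}

\begin{cor}\label{cor:continuum}
  There are $2^{\aleph_0}$ pairwise non-isomorphic profinitely rigid solvable groups of derived length $3$. Some of them have unsolvable word problem.
\end{cor}

The derived length in Corollary~\ref{cor:continuum} cannot be lowered, since there are only countably many finitely generated metabelian groups \cite{Ha54}. We do not claim that our rigid groups are finitely presented. The method also does not reach solvable groups that are not nilpotent-by-(virtually polycyclic), such as non-cyclic free solvable groups of derived length $3$.\medskip

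Here is an outline of the proof. The group $\Gamma=L\rtimes(C\times Q)$ is a lamplighter group over $Q$ with lamps of several colors, where lamps of different colors need not commute, and $C$ serves to tell the colors apart. Given $\Delta$ with $\prof{\Delta}=\prof{\Gamma}$, we first decompose $\Delta$ as a semidirect product and pass to modules, in the spirit of \cite{Bl,Wy1}. The lamps of one color in $\Delta$ then form a dense submodule $M$ of the completed group ring of $\prof{Q}$, over some dense subgroup $H\le\prof{Q}$. No structure theorem is available for such modules. Instead, we arrange that two lamps of certain colors commute exactly when they stand at the same position. The finite quotients detect this, and it forces $M$ to be closed under the comultiplication $q\mapsto q\otimes q$. The group-like elements of $M$ are then the individual lamps. From them we recover the Cayley graph of $Q$, and finally all of $\Gamma$. That a group can be read off from the comultiplication of its group ring is classical; in a different setting, it is also behind the $\mathrm{W}^*$-superrigidity theorem for wreath products of Ioana, Popa and Vaes \cite{IPV}.

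\section{\texorpdfstring{The groups $\Gamma(J)$}{The groups Gamma(J)}}

Let $\zeta$ be a primitive sixth root of unity, and put $\mu=\langle\zeta\rangle$, $\OO=\Z[\zeta]$ and $K=\QQ(\zeta)$. We work over $\OO$ because it is a principal ideal domain in which
\[
  \zeta-1=\zeta^2
\]
is a unit. Tensor products are over $\OO$, and $[g,h]=ghg^{-1}h^{-1}$. For a module $X$ over a group $Q$, we write $[Q,X]$ for the span of the elements $qx-x$. We will use the following known results.

\begin{fact}\label{fact:poly}
  Let $H$ be a virtually polycyclic group and let $M$ be a finitely generated $\OO H$-module.
  \begin{enumerate}
    \item Finitely generated abelian-by-(virtually polycyclic) groups are residually finite \cite{Ja,Ro}. Applied to $(M/M')\rtimes(\mu\times H)$, this shows that every submodule $M'\le M$ is an intersection of submodules of finite index.
    \item There is $0\ne d\in\OO$ such that $M[1/d]$ is a free $\OO[1/d]$-module (Hall \cite{Ha59}; see also \cite[\S15.4]{Rob}).
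    \item Every subgroup of $H$ is closed in the profinite topology of $H$ (Mal'cev; see \cite{LR}). Hence its closure in $\prof{H}$ is its own profinite completion.
    \item A finitely generated residually finite group whose profinite completion is isomorphic to $\prof{H}$ is virtually polycyclic \cite{SW}.
  \end{enumerate}
\end{fact}

\subsection{Colored algebras}

Let $Q$ be a virtually polycyclic group. A \textbf{colored $Q$-algebra} is an associative $\OO$-algebra $J$ without identity, with an action of $Q$ by $\OO$-algebra automorphisms and with finitely generated $\OO Q$-submodules $J_1,\dots,J_m$, called its \textbf{colors}, such that $J_iJ_j=0$ for $i\ge j$ and
\[
  J=\bigoplus_{\emptyset\ne I\sub\{1,\dots,m\}}J_I,\qquad\text{where } J_{\{i_1<\dots<i_k\}}=J_{i_1}\cdots J_{i_k}.
\]
Here a product of submodules means the span of the products of their elements. Thus $J_IJ_{I'}$ equals $J_{I\cup I'}$ if $\max I<\min I'$, and is zero otherwise. We call $J$ \textbf{residually finite} if its graded $Q$-invariant ideals of finite index intersect trivially. The completion of $J$ with respect to these ideals is denoted by $\Jb=\bigoplus_I\Jb_I$.

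Since $J$ is nilpotent, the formal sums $1+x$ with $x\in J$ form a nilpotent group $1+J$. Each $1+J_I$ is a subgroup isomorphic to the additive group $J_I$, and
\begin{equation}\label{eq:comm}
  [1+x,1+y]=1+xy\qquad\text{for } x\in J_I,\ y\in J_{I'},\ \max I<\min I'.
\end{equation}
The same holds in $\Jb$. Let $C=\mu^m$, with standard generators $t_1,\dots,t_m$. We let $t_i$ act on $J_I$ as multiplication by $\zeta$ if $i\in I$, and trivially otherwise. Define
\[
  \Gamma(J)=(1+J)\rtimes(C\times Q).
\]
For example, if $m=1$ and $J=\OO Q$, then $\Gamma(J)$ contains the lamplighter group $\Z^2\wr Q$ with index $6$.

\begin{prop}\label{prop:completion}
  If $J$ is residually finite, then $\Gamma(J)$ is finitely generated and residually finite, and its profinite completion is $(1+\Jb)\rtimes(C\times\prof{Q})$.
\end{prop}

\begin{proof}
  The subgroups $1+J_I$ generate $1+J$, so by \eqref{eq:comm} the subgroups $1+J_i$ do as well. Each $J_i$ is a finitely generated $\Z[C\times Q]$-module, so $\Gamma(J)$ is finitely generated.

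  Let $\fa$ be a graded $Q$-invariant ideal of finite index, and let $U\vartriangleleft Q$ be a subgroup of finite index acting trivially on $J/\fa$. Then $(1+J/\fa)\rtimes(C\times Q/U)$ is a finite quotient of $\Gamma(J)$, and these quotients separate its elements. It remains to see that they are cofinal. Let $N\vartriangleleft\Gamma(J)$ have finite index. Then $\fa_i=\{x\in J_i\mid 1+x\in N\}$ is an $\OO Q$-submodule of finite index in $J_i$. The ideal $\fa$ generated by the $\fa_i$ is graded and $Q$-invariant. It has finite index, because $J_I/(\fa\cap J_I)$ is a quotient of $\bigotimes_{i\in I}J_i/\fa_i$. Finally, $1+\fa\sub N$ by \eqref{eq:comm}, and we may take $U\sub N$.
\end{proof}

A submodule of finite index in $J_i$, together with all the other summands $J_I$, forms an ideal. So $\Jb_i$ is the inverse limit of all finite quotient modules of $J_i$. In particular, if $J_i=\OO Q$, then $\Jb_i$ is the completed group ring
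\[
  \Lambda=\varprojlim_{k,U}\,(\OO/k\OO)[Q/U]=\prod_{\pp}\OO_\pp[[\prof{Q}]],
\]
where $\pp$ runs over the maximal ideals of $\OO$ and $\OO_\pp$ is the $\pp$-adic completion. We write $e$ for the identity element of $Q$ when it is viewed in $\OO Q$.

\begin{prop}\label{prop:triangular}
  Let $G$ and $Q$ be as in Theorem~\ref{thm:main}. Then $G$ embeds in $(1+A)\rtimes Q$ for some residually finite colored $Q$-algebra $A$ with $n-1$ colors.
\end{prop}

\begin{proof}
  The group $Q$ acts by conjugation on the strictly upper triangular matrices over the residually finite ring $\OO\otimes_\Z R\supseteq R$. Write each element $g$ of a finite generating set of $G$ as $g=u_gq_g$, with $u_g\in\UT_n(R)$ and $q_g\in Q$. Let $F\sub R$ consist of $1$ and the entries of the matrices $u_g$. Denote the matrix units by $E_{ij}$, and let $A_i$ be the $\OO Q$-module generated by $\{bE_{i,i+1}\mid b\in F\}$. The algebra $A$ generated by $A_1,\dots,A_{n-1}$ is colored, and reduction modulo the ideals of finite index in $R$ shows that it is residually finite. It contains $bE_{ij}=(bE_{i,i+1})E_{i+1,i+2}\cdots E_{j-1,j}$ for all $b\in F$ and $i<j$. Hence $u_g\in 1+A$ for every generator $g$.
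\end{proof}

\subsection{Anchors}

Let $X$ be a finitely generated $\OO Q$-module, let $\psi\colon X\to\OO$ be a $Q$-invariant $\OO$-linear map, and let $y\in X$ satisfy $\psi(y)=1$. Define an $\OO$-linear map
\[
  \delta_y\colon\OO Q\to\OO Q\otimes X,\qquad \delta_y(q)=q\otimes qy\quad(q\in Q).
\]
The \textbf{anchor} $B(X,y)$ is the algebra $\OO Q\oplus X\oplus(\OO Q\otimes\ker\psi)$ whose only nonzero products are
\begin{equation}\label{eq:anchor}
  a\cdot b=a\otimes b-\psi(b)\,\delta_y(a)\qquad(a\in\OO Q,\ b\in X).
\end{equation}
With the diagonal action on the last summand, this is a colored $Q$-algebra with colors $\OO Q$ and $X$. Note that $e\cdot y=0$. When $X=\OO Q$, $\psi$ is the augmentation and $y=e$, the lamps of the two colors at positions $q$ and $q'$ commute if and only if $q=q'$.

Let $k\ge1$, let $X'\le X$ be a submodule of finite index with $kX\sub X'\sub\psi^{-1}(k\OO)$, and let $U\vartriangleleft Q$ be a subgroup of finite index acting trivially on $X/X'$. Then \eqref{eq:anchor} descends to a product
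\begin{equation}\label{eq:finite-anchor}
  (\OO/k\OO)[Q/U]\times X/X'\to(\OO/k\OO)[Q/U]\otimes X/X'.
\end{equation}
The submodules $X'$ that occur here are cofinal among those of finite index. By Fact~\ref{fact:poly}(1), it follows that $B(X,y)$ is residually finite.\medskip

We can now define our groups. Let $A$ be a residually finite colored $Q$-algebra with colors $A_1,\dots,A_r$, and assume that $[Q,A_i]=A_i$ for all $i$. Put
\[
  V=\OO Q,\qquad X_0=\OO Q,\qquad X_i=A_i\oplus\OO\quad(1\le i\le r),
\]
where $Q$ acts trivially on the summand $\OO$. Let $\psi$ denote the augmentation on any copy of $\OO Q$, and the projection to $\OO$ on $X_1,\dots,X_r$. For each $i\ge 0$ choose a finite set $Y_i\sub\psi^{-1}(1)$ generating the module $X_i$, where $Y_0\sub Q$ is a generating set of the group $Q$ that contains $e$. For every pair $p=(i,y)$ with $y\in Y_i$, take a further copy $V_p$ of $\OO Q$. Consider the direct product
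\[
  A\times\prod_{p=(i,y)}\big(B(V,e)\times B(X_i,y)\big),
\]
in which $V_p$ is the first color of both anchors indexed by $p$. Map each of the modules $V_p$, $V$ and $X_i$ diagonally into all the factors where it occurs; for $i\ge1$, this includes mapping $X_i$ to $A$ by the projection $X_i\to A_i$. Let $J$ be the subalgebra generated by their images. We call $J$ an \textbf{anchoring} of $A$.

Order the colors by listing first the $V_p$ and then $V,X_0,\dots,X_r$. Then $J$ is a colored $Q$-algebra, and it is residually finite because all the factors are. The submodules $A_i\sub X_i$ generate a copy of $A$ in $J$. For every color $J_i$ of $J$, the map $\psi$ induces an isomorphism
\begin{equation}\label{eq:coinv}
  J_i/[Q,J_i]\cong\OO.
\end{equation}

\begin{thm}\label{thm:rigid}
  If $J$ is an anchoring of $A$, then $\Gamma(J)$ is profinitely rigid.
\end{thm}

\section{Proof of the main theorem}

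Let $J$ be an anchoring, with colors $J_1,\dots,J_m$, and let $\Gamma=\Gamma(J)$. Let $\Delta$ be a finitely generated residually finite group with $\prof{\Delta}\cong\prof{\Gamma}$. We regard $\Delta$ as a dense subgroup of
\[
  \prof{\Gamma}=(1+\Jb)\rtimes(C\times\prof{Q}),
\]
so that every homomorphism from $\Delta$ to a finite group extends continuously to $\prof{\Gamma}$. If $N\vartriangleleft\Delta$ has closure $\cl{N}$, then the completion of $\Delta/N$ is $\prof{\Gamma}/\cl{N}$; if moreover $\Delta/N$ is residually finite, then $\Delta\cap\cl{N}=N$. We may replace $\Delta$ by its image under any continuous automorphism of $\prof{\Gamma}$, and we will do so until $\Delta=\Gamma$.

\subsection{A semidirect product decomposition}

Let $H$ be the image of $\Delta$ in $\prof{Q}$.

\begin{prop}\label{prop:top}
  The group $H$ is virtually polycyclic, the inclusion $H\le\prof{Q}$ induces an isomorphism $\prof{H}\cong\prof{Q}$, and the image of $\Delta$ in $C\times\prof{Q}$ is $C\times H$.
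\end{prop}

\begin{proof}
  Choose a poly-$\Z$ normal subgroup $Q_0$ of finite index in $Q$, and let $Q_{k+1}$ be the preimage in $Q_k$ of the torsion subgroup of $\ab{Q_k}$. Nontrivial subgroups of $Q_0$ have infinite abelianization, so $Q_k=1$ for large $k$. Put $\Gamma_k=(1+J)\rtimes(C\times Q_k)$ and $\Delta_k=\Delta\cap\cl{\Gamma_k}$. We prove by induction that $\Delta_k$ is dense in $\cl{\Gamma_k}$. This is clear for $k=0$, as $\cl{\Gamma_0}$ is open.

  Assume it for $k$. Then $\Delta/\Delta_k$ is residually finite and has the same completion as $Q/Q_k$, so it is virtually polycyclic by Fact~\ref{fact:poly}(4). Hence $D=\Delta/[\Delta_k,\Delta_k]$ is residually finite by Fact~\ref{fact:poly}(1). The groups $[\Delta_k,\Delta_k]$ and $[\Gamma_k,\Gamma_k]$ have the same closure. The latter contains $1+J$, since $[t_i,1+x]=1+(\zeta-1)x$ for $x\in J_i$. Thus $D$ has the same completion as $C\times Q/[Q_k,Q_k]$, and it too is virtually polycyclic.

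  By Fact~\ref{fact:poly}(3), the common closure of $\ab{\Delta_k}$ and $\ab{\Gamma_k}$ in $\prof{D}$ is the profinite completion of each of these finitely generated abelian groups. They therefore have the same torsion subgroup in $\prof{D}$, namely $\Gamma_{k+1}/[\Gamma_k,\Gamma_k]$. So $\Delta_{k+1}$ maps onto this finite group. As $\Delta_{k+1}$ contains $[\Delta_k,\Delta_k]$, it is dense in $\cl{\Gamma_{k+1}}$.

  Now take $k$ with $Q_k=1$. Then $H=\Delta/\Delta_k$, which gives the first two claims. The third holds because $\Delta_k$ is dense in $(1+\Jb)\rtimes C$, and so maps onto $C$.
\end{proof}

Write $\Jb^{(k)}=\bigoplus_{|I|\ge k}\Jb_I$. Since $\zeta-\zeta^2=1$, the operator $t_i-t_i^2$ is the projection of $\Jb$ onto $\bigoplus_{I\ni i}\Jb_I$. In particular, every $C$-invariant additive subgroup of $\Jb$ is graded.

\begin{prop}\label{prop:split}
  After conjugating $\Delta$ by an element of $1+\Jb$, we have $C\times H\le\Delta$.
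\end{prop}

\begin{proof}
  Suppose that $C\times H\sub(1+\Jb^{(k)})\Delta$, which holds for $k=1$ by Proposition~\ref{prop:top}. The additive group
  \[
    W=\Jb^{(k+1)}+\{x\in\Jb^{(k)}\mid 1+x\in\Delta\}
  \]
  is invariant under $C\times H$, hence graded. For $g\in C\times H$ choose $x_g\in\Jb^{(k)}$ with $(1+x_g)g\in\Delta$. Then $g\mapsto x_g$ is a $1$-cocycle with values in $\Jb^{(k)}/W$. On the component of this module indexed by $I$, the operator $t_i-1$ is invertible for any $i\in I$. As $t_i$ is central, the cocycle identity gives $x_g=(g-1)(t_i-1)^{-1}x_{t_i}$ on that component. Hence there is $x\in\Jb^{(k)}$ with $x_g\equiv gx-x\pmod W$ for all $g$.

  Conjugating $\Delta$ by $1+x$ leaves $W$ unchanged, and replaces $x_g$ by $x+x_g-gx\in W$ modulo $\Jb^{(k+1)}$. So the assumption now holds for $k+1$. We finish when $k=m+1$.
\end{proof}

\subsection{\texorpdfstring{The structure of $\Delta\cap(1+\Jb)$}{The structure of the nilpotent part}}

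Assume from now on that $C\times H\le\Delta$, and define
\[
  P_I=\{x\in\Jb_I\mid 1+x\in\Delta\},\qquad P=\bigoplus_I P_I.
\]
Each $P_I$ is an $\OO H$-module, since it is invariant under $C\times H$. By \eqref{eq:comm}, $P$ is a subalgebra of $\Jb$, and $1+P\le\Delta$.

\begin{prop}\label{prop:graded}
  We have $\Delta=(1+P)\rtimes(C\times H)$.
\end{prop}

\begin{proof}
  Let $N=\Delta\cap(1+\Jb)$. Let $\pi_i$ be the algebra endomorphism of $\Jb$ which kills $\Jb_I$ when $i\in I$ and fixes the other summands. We first claim that $\pi_i(N)\sub N$. Let $v\in N$, and write $v=(1+x)\pi_i(v)$ with $x\in\Jb^{(k)}\cap\ker\pi_i$. Since $t_i$ fixes $\pi_i(v)$, the element $w=t_i\big(v\,t_i(v)^{-1}\big)$ of $N$ lies in $1+\ker\pi_i$ and satisfies
  \[
    w\equiv 1+\zeta(1-\zeta)x=1+x\pmod{\Jb^{(k+1)}}.
  \]
  Replacing $v$ by $w^{-1}v$ increases $k$ without changing $\pi_i(v)$. After finitely many steps we get $\pi_i(v)\in N$.

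  Now let $1+x\in N$ with $x\in\Jb^{(k)}$, and let $|I|=k$. Applying $\pi_i$ for all $i\notin I$ shows that the component $x_I$ lies in $P_I$. So we can multiply $1+x$ by an element of $1+P$ to move it into $1+\Jb^{(k+1)}$. Repeating this gives $N=1+P$.
\end{proof}

\begin{prop}\label{prop:P}
  The algebra $P$ has the following properties.
  \begin{enumerate}
    \item $P_I=P_{i_1}\cdots P_{i_k}$ for every $I=\{i_1<\dots<i_k\}$.
    \item Each $P_i$ is a finitely generated $\OO H$-module which is dense in $\Jb_i$, and all of its submodules of finite index are open in the topology induced from $\Jb_i$.
    \item Every submodule of $P_i$ is closed in $P_i$. In particular, $P_i$ has no proper dense submodule, and $P_i\cap c\Jb_i=cP_i$ for all $c\in\OO$.
  \end{enumerate}
\end{prop}

\begin{proof}
  The completion of $\Delta/(1+P)=C\times H$ is $C\times\prof{Q}$, so $P$ is dense in $\Jb$. Therefore $P^2$ is dense in $\Jb^{(2)}$. The group
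  \[
    \Delta/(1+P^2)=(P/P^2)\rtimes(C\times H)
  \]
  is residually finite by Fact~\ref{fact:poly}(1). Hence $P\cap\Jb^{(2)}=P^2$, which gives (1) by induction on $|I|$. This group is also finitely generated, so $P/P^2=\bigoplus_iP_i$ is a finitely generated module. If $P'\le P_i$ has finite index, the map $P_i\to P_i/P'$ is the restriction of a homomorphism from $\Delta$ to a finite group $(P_i/P')\rtimes(C\times H/U)$, so it is continuous. This proves (2). Part (3) follows from (2) and Fact~\ref{fact:poly}(1).
\end{proof}

The maps $\psi$ extend to continuous $\prof{Q}$-invariant maps $\Jb_i\to\prof{\OO}$.

\begin{cor}\label{cor:normalize}
  After applying an automorphism of $\prof{\Gamma}$ that fixes $C\times\prof{Q}$, we have $\psi(P_i)=\OO$ for all $i$.
\end{cor}

\begin{proof}
  By Proposition~\ref{prop:P}(2) and \eqref{eq:coinv}, the finitely generated $\OO$-module $P_i/[H,P_i]$ has completion $\prof{\OO}$. Since $\OO$ is a principal ideal domain, this module is cyclic. So $\psi(P_i)=\lambda_i\OO$ for some $\lambda_i\in\prof{\OO}$, and $\lambda_i$ is a unit by density. Now multiply each $\Jb_I$ by $\prod_{i\in I}\lambda_i^{-1}$.
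\end{proof}

We keep this normalization for the rest of the proof.

\subsection{Recovering the lamps}

The elements $e$ and $y$ in the relation $e\cdot y=0$ of an anchor are not yet known to lie in $P$. The next lemma shows that $P$ must nevertheless contain many relations of this kind, since otherwise $\Delta$ would have too many finite quotients.

\begin{lem}\label{lem:relations}
  Suppose that $J_i=\OO Q$ and $J_j=X$ are the two colors of one of the anchors $B(X,y)$ used to define $J$. Then for every $a\in P_i$ there are finitely many elements $a_l\in P_i$ and $b_l\in P_j$ such that
  \[
    \sum_l a_l\cdot b_l=0\qquad\text{and}\qquad a=\sum_l\psi(b_l)a_l.
  \]
\end{lem}

\begin{proof}
  The elements $a$ with this property form an $\OO H$-submodule $P'$ of $P_i$. Suppose that $P'\ne P_i$. By Fact~\ref{fact:poly}(1), there is an epimorphism $\varphi\colon P_i\to W$ onto a nonzero finite module with $\varphi(P')=0$. By Proposition~\ref{prop:P}(2), it extends to a continuous epimorphism of $\prof{Q}$-modules $\Lambda\to W$. In particular, $\varphi(e)\ne0$.

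  Choose $k\ge1$ with $kW=0$. Let $E=E_i\oplus E_j\oplus E_{\{i,j\}}$, where $E_i=E_{\{i,j\}}=W$ and $E_j=\OO/k\OO$. We make $E$ into an algebra whose only nonzero products are given by scalar multiplication $E_i\times E_j\to E_{\{i,j\}}$. Define $\Theta\colon P\to E$ to be $\varphi$ on $P_i$, to be $\psi$ modulo $k$ on $P_j$, to be
  \[
    \sum_l a_l\cdot b_l\longmapsto\sum_l\psi(b_l)\varphi(a_l)
  \]
  on $P_{\{i,j\}}=P_iP_j$, and to be zero on the other summands. This is well defined because $\varphi(P')=0$. The map $\Theta$ is a graded $H$-equivariant algebra homomorphism. It induces a homomorphism from $\Delta$ to the finite group $(1+E)\rtimes(C\times\prof{Q}/U)$, where $U$ is an open normal subgroup acting trivially on $W$. Let $f$ be its continuous extension to $\prof{\Gamma}$.

  Modulo $1+E_{\{i,j\}}$, the map $f$ agrees on $\Delta$, and hence everywhere, with the continuous homomorphism defined by $\varphi$ and $\psi$. So for $e\in J_i$ and $y\in J_j$, the commutator of $f(1+e)$ and $f(1+y)$ is the element of $1+E_{\{i,j\}}$ corresponding to $\psi(y)\varphi(e)=\varphi(e)\ne0$. This is impossible, since $1+e$ and $1+y$ commute in $\Gamma$.
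\end{proof}

For the colors $V$, $V_p$ and $X_i$ we write $P(V)$, $P(V_p)$ and $P(X_i)$ for the corresponding summands of $P$. Put $M=P(V)\sub\Lambda$. Let $\Lambda_s$ be the completed group ring of $\prof{Q}^s$, so that $\Lambda_1=\Lambda$, and let $\delta\colon\Lambda\to\Lambda_2$ be the continuous extension of $q\mapsto q\otimes q$.

\begin{prop}\label{prop:M}
  We have $P(V_p)=P(X_0)=M$ for all $p$. Moreover:
  \begin{enumerate}
    \item $\delta(M)$ is contained in the image of $M\otimes M$ in $\Lambda_2$;
    \item $My\sub P(X_i)$ for every $y\in Y_i$, where the completion of $X_i$ is viewed as a $\Lambda$-module. In particular, $Mq\sub M$ for all $q\in Y_0$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Take $a,a_l,b_l$ as in Lemma~\ref{lem:relations}. By \eqref{eq:anchor}, the identity
  \begin{equation}\label{eq:finite-rank}
    \delta_y(a)=\sum_l a_l\otimes b_l
  \end{equation}
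  holds in each of the finite quotients \eqref{eq:finite-anchor}, hence in their inverse limit. Applying the augmentation to the first factor gives $ay=\sum_l\psi(a_l)b_l$, which lies in $P_j$ by Corollary~\ref{cor:normalize}. Thus $P_iy\sub P_j$ for every anchor.

  The anchors $B(V,e)$ give $P(V_p)\sub M$, and equality holds by Proposition~\ref{prop:P}(3). For these anchors, \eqref{eq:finite-rank} is (1). The anchors $B(X_i,y)$ give (2). Taking $y=e\in Y_0$ gives $M\sub P(X_0)$, and again equality holds.
\end{proof}

Call $u\in\Lambda$ \textbf{group-like} if $\delta(u)=u\otimes u$ and $\psi(u)=1$.

\begin{prop}\label{prop:grouplike}
  The module $M$ contains a group-like element.
\end{prop}

\begin{proof}
  Let $\pp$ be a maximal ideal of $\OO$, with residue field $\kappa$. By Proposition~\ref{prop:P}(3), $M/\pp M$ embeds in $\Lambda/\pp\Lambda=\kappa[[\prof{Q}]]$. Every finite-dimensional subspace of it therefore embeds in $\kappa[Q/U]$ for some finite quotient $Q/U$. It follows that $(M/\pp M)^{\otimes s}$ embeds in $\Lambda_s/\pp\Lambda_s$ for all $s\ge1$.

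  The $\OO$-module $M$ is torsion-free, and by Fact~\ref{fact:poly}(2) there is $d\ne0$ such that $M[1/d]$ is free over $\OO[1/d]$. So $M^{\otimes s}$ embeds in a free $\OO[1/d]$-module, and $\bigcap_\pp\pp M^{\otimes s}=0$. Hence the maps $M^{\otimes s}\to\Lambda_s$ are injective. Using this for $s=2,3$ together with Proposition~\ref{prop:M}(1), we see that $\delta$ and $\psi$ make $M$ a cocommutative coalgebra over $\OO$.

  A coalgebra over a field is the union of its finite-dimensional subcoalgebras \cite[Theorem~2.2.1]{Sw}. Let $D$ be a nonzero subcoalgebra of $K\otimes M$ of minimal dimension. Its dual algebra $D^*$ is a finite field extension of $K$. The module $D_0=D\cap M[1/d]$ is a finitely generated direct summand of $M[1/d]$, so it is a subcoalgebra, and its dual $D_0^*$ is an $\OO[1/d]$-order in $D^*$. If $\pp\nmid d$, then $D_0/\pp D_0$ is a subcoalgebra of $M/\pp M$, and so it embeds as a coalgebra in some $\kappa[Q/U]$. Dually, $D_0^*/\pp D_0^*$ is a quotient of the algebra of functions $Q/U\to\kappa$, and is thus a product of copies of $\kappa$. Hence all but finitely many primes of $K$ split completely in $D^*$. This forces $D^*=K$ (see \cite[Chapter~VII, \S13]{Ne}). So $D$ is spanned by an element $u$ with $\delta(u)=u\otimes u$ and $\psi(u)=1$.

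  It remains to show that $u\in M$. Let $c$ generate the nonzero ideal $\{c'\in\OO\mid c'u\in M\}$, and put $a=cu$. Then $a\otimes a=c\,\delta(a)$ in $M\otimes M$. If a prime $\pp$ divides $c$, then $a\notin\pp M$ by the choice of $c$, and yet $a\otimes a$ vanishes in $(M/\pp M)^{\otimes2}$. This is impossible, so $c$ is a unit.
\end{proof}

\begin{cor}\label{cor:standard}
  After applying a further automorphism of $\prof{\Gamma}$, which preserves the previous normalizations, we have $H=Q$ and $M=\OO Q$.
\end{cor}

\begin{proof}
  Let $u\in M$ be group-like, and let $u_\pp\in\OO_\pp[[\prof{Q}]]$ be its components. In each finite quotient $(\OO/\pp^k)[Q/U]$, the coefficients of $u_\pp$ are orthogonal idempotents of a local ring with sum $1$. Hence $u_\pp\in\prof{Q}$. In particular $u$ is a unit of $\Lambda$, so $\OO Hu$ is dense in $\Lambda$, and $M=\OO Hu$ by Proposition~\ref{prop:P}(3).

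  Let $q\in Y_0$. By Proposition~\ref{prop:M}(2) we have $uq=fu$ for some $f\in\OO H$, and so $f=u_\pp qu_\pp^{-1}$ in $\OO_\pp[[\prof{Q}]]$ for every $\pp$. Distinct elements of $\prof{Q}$ are linearly independent in this ring. Therefore $u_\pp qu_\pp^{-1}$ belongs to $H$ and does not depend on $\pp$.

  Let $x$ be any one of the elements $u_\pp$. As $Y_0$ generates $Q$, we get $Q\le x^{-1}Hx$, and every $z_\pp=x^{-1}u_\pp$ is central in $\prof{Q}$. Replace $\Delta$ by $x^{-1}\Delta x$. Then $Q\le H$, and $Q$ is dense in $\prof{H}=\prof{Q}$, so $H=Q$ by Fact~\ref{fact:poly}(3). Now $M=\OO Qz$, where $z=(z_\pp)_\pp\in\Lambda$.

  The profinite $\OO$-algebra $\Jb$ is the product of its $\pp$-primary parts. Letting $z_\pp^{-1}$ act on the $\pp$-primary part defines a graded automorphism of $\Jb$ which commutes with $C\times\prof{Q}$ and preserves the maps $\psi$. The resulting automorphism of $\prof{\Gamma}$ takes $M$ to $\OO Q$.
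\end{proof}

\subsection{\texorpdfstring{Conclusion of the proof of Theorem~\ref{thm:main}}{Conclusion of the proof of the main theorem}}

We first finish the proof of Theorem~\ref{thm:rigid}. By Corollary~\ref{cor:standard} we may assume that $H=Q$ and $M=\OO Q$. By Proposition~\ref{prop:M}, we then have $P(V)=V$ and $P(V_p)=V_p$, and $P(X_i)$ contains the generating set $Y_i$ of $X_i$. So $J_i\sub P_i$ for every color of $J$. Since $J_i$ is dense in $\Jb_i$, Proposition~\ref{prop:P}(3) gives $P_i=J_i$, and Proposition~\ref{prop:P}(1) gives $P=J$. By Proposition~\ref{prop:graded}, $\Delta=\Gamma$. This proves Theorem~\ref{thm:rigid}.

Now let $G$ and $Q$ be as in Theorem~\ref{thm:main}, and take $A$ from Proposition~\ref{prop:triangular}. Let $Q'=\mu\times Q$, where $\zeta\in\mu$ acts on $A_I$ as multiplication by $\zeta^{|I|}$. Then $A$ is a residually finite colored $Q'$-algebra, and $[Q',A_i]=A_i$ since $\zeta-1$ is a unit. Let $J$ be an anchoring of $A$ over $Q'$. Then
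\[
  G\le(1+A)\rtimes Q\le\Gamma(J)=(1+J)\rtimes(\mu^{m+1}\times Q),
\]
and $\Gamma(J)$ is profinitely rigid by Theorem~\ref{thm:rigid}. Any product of more than $\max\{n-1,2\}$ elements of $J$ vanishes, which bounds the class of $1+J$. This proves Theorem~\ref{thm:main}.\qed

\section{Proofs of the corollaries}

We need two ways of producing triangular representations.

\begin{lem}\label{lem:induce}
  Let $G_1\le G$ have finite index $k$, and let $N\le G_1$ be normal in $G$. Suppose that $G_1$ embeds in $\T_n(R)$ with $N$ mapping into $\UT_n(R)$. Then $G$ embeds in $\T_n(\Mat_k(R))$ with $N$ mapping into $\UT_n(\Mat_k(R))$.
\end{lem}

\begin{proof}
  The induced representation embeds $G$ in the group of monomial $k\times k$ matrices with entries in $\T_n(R)$. It takes $N$ to diagonal matrices with entries in $\UT_n(R)$. Now use the isomorphism $\Mat_k(\Mat_n(R))\cong\Mat_n(\Mat_k(R))$.
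\end{proof}

\begin{lem}\label{lem:class2}
  Every finite nilpotent group $N$ of class at most $2$ embeds in $\UT_3(R)$ for some finite ring $R$.
\end{lem}

\begin{proof}
  Let $W=\ab{N}$, and embed $[N,N]$ in $D=(\QQ/\Z)^s$ for some $s$. The commutator defines an alternating bilinear map $\omega\colon W\times W\to D$. Write $W$ as a direct sum of cyclic groups with generators $w_i$. Let $\beta$ be the bilinear map with $\beta(w_i,w_j)=\omega(w_i,w_j)$ for $i<j$ and $\beta(w_i,w_j)=0$ otherwise. The central extension of $W$ by $D$ induced by $N$ has the same commutator map as the one with cocycle $\beta$. Their difference is an abelian extension, which splits because $D$ is divisible. So $N$ embeds in $D\times W$ with the product
  \[
    (z,w)(z',w')=(z+z'+\beta(w,w'),\,w+w').
  \]
  We may replace $D$ by a finite subgroup $D_0$ containing the values of $\beta$. Choose $k\ge1$ killing $D_0$ and $W$, and let $R=\End(D_0\oplus W\oplus\Z/k\Z)$. Send $(z,w)$ to the unitriangular matrix whose entries in positions $(1,2)$, $(2,3)$ and $(1,3)$ are, respectively, $\beta(w,\cdot)\colon W\to D_0$, the map $\Z/k\Z\to W$ with $1\mapsto w$, and the map $\Z/k\Z\to D_0$ with $1\mapsto z$. This is an injective homomorphism.
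\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
  The diagonal group is a quotient of $G$, so it is enough to check the hypothesis of Theorem~\ref{thm:main}. Case (1) is contained in case (2), by Fact~\ref{fact:poly}(1).

  In case (2), let $N\vartriangleleft G$ be nilpotent of class at most $2$ with $G/N$ virtually polycyclic. Apply Lemmas~\ref{lem:class2} and~\ref{lem:induce} to the image of $N$ in a finite quotient $F$ of $G$. They embed $F$ in $\T_3(R_F)$ for a finite ring $R_F$, so that $N$ maps to unitriangular matrices. Thus $G$ embeds in $\T_3(\prod_FR_F)$, and its diagonal group is a quotient of $G/N$.

  In case (3), the Lie--Kolchin--Mal'cev theorem (see \cite{LR}) gives a normal subgroup $G_1$ of finite index which is triangularizable over the algebraic closure of the field. Being finitely generated, $G_1$ lies in $\T_n(R)$ for a finitely generated commutative ring $R$, and such rings are residually finite. Apply Lemma~\ref{lem:induce} with $N=[G_1,G_1]$. The resulting diagonal group is finitely generated and virtually abelian.
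\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:retract}]
  A virtually polycyclic group $Q$ is residually finite, and hence so is the ring $\Z Q$. Apply Theorem~\ref{thm:main} to $Q\le\T_1(\Z Q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuum}]
  We use a variant of a construction of Hall \cite{Ha54}. For a nonempty set $\Pi$ of primes, let $R_\Pi=\prod_{\ell\in\Pi}\Mat_\ell(\FF_2)$. Let $t\in R_\Pi$ be the permutation matrix of an $\ell$-cycle in each factor, and let $b\in R_\Pi$ be the first diagonal matrix unit in each factor. Then $bt^kb\ne0$ if and only if $k$ is divisible by some $\ell\in\Pi$. Let $G_\Pi\le\T_3(R_\Pi)$ be generated by
  \[
    \alpha=1+bE_{12},\qquad\beta=1+bE_{23},\qquad\tau=\operatorname{diag}(1,t,1).
  \]
  We have $[\alpha,\tau^k\beta\tau^{-k}]=1+bt^kbE_{13}$. For a prime $k$, this element is nontrivial exactly when $k\in\Pi$.

  The diagonal group of $G_\Pi$ is cyclic. By Theorem~\ref{thm:main}, $G_\Pi$ embeds in a profinitely rigid group $\Gamma_\Pi$ of derived length at most $3$. A countable group contains only countably many triples of elements, so it is isomorphic to $\Gamma_\Pi$ for only countably many $\Pi$. Hence the groups $\Gamma_\Pi$ fall into $2^{\aleph_0}$ isomorphism classes, of which only countably many are metabelian \cite{Ha54}. Whenever $\Pi$ is not recursive, the word problem of $\Gamma_\Pi$ is unsolvable.
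\end{proof}

\end{document}
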